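\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Moderate Deviations in Subgraph Count and the Role of Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the moderate deviations of the number of copies of any fixed graph $H$, other than a matching, in a $\calG(n,m)$ random graph of fixed edge density. The cost of a relative deficit $n^{-1}\ll\delta\ll1$ is governed by the girth $g$ of $H$. For odd $g$ the probability is $\exp(-\Theta(\delta^{2/g}n^2))$, except that it is $\exp(-\Theta(\delta^2n^3))$ when $g=3$ and $\delta\ll n^{-3/4}$. We identify the leading constant in both regimes, at every edge density. For even girth and for forests, the deficit is either impossible or has probability $\exp(-\Theta(n^2))$. This proves the conjecture of Alvarado, Dias do Couto and Griffiths that the lower tail is discontinuous at $\delta=n^{-1}$ exactly when $H$ is triangle-free, and we locate the discontinuity. We also find the leading constant for the upper tail throughout the same range.
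\end{abstract}

\maketitle

\section{Introduction}

We find the probability that the number $N_H$ of copies of a fixed graph $H$ in $\calG(n,m)$ differs from its mean by a factor $1\pm\delta$. Here $m=p\binom n2+O(1)$ with $0<p<1$ fixed, and $n^{-1}\ll\delta\ll1$. Our main subject is the lower tail. For example, suppose that $p>\frac12$ and that $H$ has odd girth $g\ge5$, with $c_g$ cycles of length $g$. Theorem~\ref{thm:lower} gives
\[
\Pr\big(N_H\le(1-\delta)\E N_H\big)=\exp\left(-(1+o(1))\,\frac{p^2\ln\frac p{1-p}}{2(2p-1)}\Big(\frac{\delta}{c_g}\Big)^{2/g}n^2\right).
\]
No other feature of $H$ enters.

When edges are independent, a small deficit of any subgraph can be produced cheaply by a shortage of edges. Fixing the number of edges removes this mechanism and exposes the structure of $H$. Goldschmidt, Griffiths and Scott~\cite{GGS} showed that the tails in $\calG(n,m)$ are Gaussian for $n^{-3/2}\ll\delta\ll n^{-1}$. Beyond that range their general bound is $\exp(-\Omega(\delta n^2))$. Neeman, Radin and Sadun~\cite{NRS} showed that a deficit of odd $k$-cycles has probability $\exp(-\Theta(\delta^{2/k}n^2))$, provided $\delta\gg n^{-3/4}$ for $k=3$ and $\delta\gg n^{-1}$ for $k\ge5$. They found the constant when $p\ge\frac12$. Alvarado, Dias do Couto and Griffiths~\cite{ADG} proved that the order of the exponent for triangles is $\delta^2n^3$ in the remaining interval. They described the problem for general $H$ as wide open, and conjectured that the exponent jumps at $\delta=n^{-1}$ if and only if $H$ is triangle-free.

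We treat all $H$, apart from the degenerate case of matchings. The proof shows that the relative deviation of $N_H$ has only two significant parts. One is a nonnegative function of the degree sequence. The other is a multiple of the trace of the $g$-th power of the centered adjacency matrix. (For $g=4$, complete bipartite subgraphs must be grouped with the cycles.) The first part controls the upper tail, but it cannot create a deficit larger than $O(n^{-1})$. The second part then controls the lower tail, and it can be negative only if $g$ is odd.

We do not compute leading constants in the two windows $\delta=\Theta(n^{-1})$ and, for $g=3$, $\delta=\Theta(n^{-3/4})$. For $p<\frac12$, one of our constants is given as an infimum and not in closed form.

\section{Context and references}

Throughout, $q=1-p$, and $H$ is a graph with $v$ vertices, $h$ edges and maximum degree at least $2$. Its girth is $g$, it has $c_k$ cycles of length $k$, and it has $w=\sum_u\binom{\deg u}2$ paths with two edges. We let $N_H$ count injective homomorphisms from $H$. We write $\PP_m$ for the law of $\calG(n,m)$ and $\PP$ for that of $\calG(n,p)$. The mean of $N_H$ under $\PP_m$ is
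\[
\mu_H=n(n-1)\cdots(n-v+1)\,p^h\,(1+O(n^{-2})),
\]
and we put
\[
X_H=\frac{N_H}{\mu_H}-1,\qquad P^-(\delta)=\PP_m(X_H\le-\delta),\qquad P^+(\delta)=\PP_m(X_H\ge\delta).
\]
We write $a\ll b$ for $a/b\to0$ and $a\sim b$ for $a/b\to1$. Constants may depend on $H$ and $p$.

A \emph{kernel} is a bounded symmetric measurable function $V$ on $[0,1]^2$, which we also regard as an operator on $L^2[0,1]$. Its operator norm is $\|V\|$ and its Schatten norms are $\|V\|_k$, so $\|V\|_2$ is also its $L^2$ norm. The density of a graph $F$ is $\tau_F(V)=\int\prod_{ij\in E(F)}V(x_i,x_j)\,dx$. For a $k$-cycle this is $\tr V^k$. We identify an $n\times n$ matrix with the corresponding step function, which divides its eigenvalues by $n$. For a matrix, $\tau_F^\circ$ denotes the average of the same product over injective maps $V(F)\to[n]$.

For $-p\le y\le q$ let
\[
D(y)=(p+y)\ln\frac{p+y}p+(q-y)\ln\frac{q-y}q,\qquad I(V)=\frac12\iint D(V).
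\]
We have $2y^2\le D(y)\le y^2/(pq)$. The Legendre transform of $D$ is $\Lambda(\theta)=\ln(pe^{\theta q}+qe^{-\theta p})$.

\subsection{Related work on random graphs}

The Gaussian result of~\cite{GGS} states that
\begin{equation}\label{eq:ggs}
-\ln P^\pm(\delta)\sim\frac{\delta^2n^3}{4w^2q^2/p^2+12c_3^2q^3/p^3}\qquad\text{for }n^{-3/2}\ll\delta\ll n^{-1}.
\end{equation}
Triangle counts in sparse $\calG(n,m)$ are studied in~\cite{AOG}. For fixed $\delta$ the problem becomes a variational problem over graphons~\cite{CV,RS}. The constant in our upper tail is the one that arises in~\cite{KRRS} for that problem as $\delta\to0$. The variational problem for a triangle deficit at $p<\frac12$ is known to be delicate~\cite{NRS2,DS}. For lower tails in $\calG(n,p)$, including recent work on sparse graphs, see~\cite{Zhao,KS,HL,KP}.

\subsection{Related work on density inequalities and random matrices}

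Lov\'asz~\cite{Lov} proved that the constant graphon locally minimizes the density of any bipartite graph. Fox and Wei~\cite{FW} showed that this local Sidorenko property holds exactly for forests and graphs of even girth. Their results assume a pointwise bound on the perturbation. In~\cite{Lov} it is $|W-p|\le p$, which an adjacency matrix violates when $p<\frac12$. We need a version without such a bound, and prove it in Section~\ref{sec:det}. The expansion into signed densities, and the grouping of stars and of complete bipartite graphs, follow~\cite{Lov}.

The separation of extreme eigenvalues from the bulk, with the bulk controlled as in~\cite{GZ}, follows~\cite{NRS}. Covering an event by convex sets is the method of Cook and Dembo~\cite{CD}. Martingales were used for this problem in~\cite{GGS}, and a bias toward pairs of small centered codegree was used in~\cite{ADG}.

\section{Subgraph counts}

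For odd $g$ define
\begin{equation}\label{eq:kappa}
\kappa_g(p)=\inf\left\{\frac{I(V)}{(-\tr V^g)^{2/g}}:\ -p\le V\le q,\ \tr V^g<0\right\}.
\end{equation}
It is shown in~\cite{NRS} that $D(y)/y^2$ is minimized at $y=1-2p$. Since $|\tr V^g|\le\|V\|_2^g$, testing constant kernels gives
\[
\frac{\ln(p/q)}{2(2p-1)}\le\kappa_g(p)\le\frac1{4pq},
\]
with equality on the left for $p\ge\frac12$. (The left side is $1$ at $p=\frac12$.)

\begin{theorem}\label{thm:lower}
Let $0<p<1$ and $n^{-1}\ll\delta\ll1$.
\begin{enumerate}
\item[(a)] If $g=3$ and $\delta\ll n^{-3/4}$, then
\[
-\ln P^-(\delta)\sim\frac{p^3}{12c_3^2q^3}\,\delta^2n^3 .
\]
\item[(b)] If $g\ge5$ is odd, or if $g=3$ and $\delta\gg n^{-3/4}$, then
\[
-\ln P^-(\delta)\sim\kappa_g(p)\,p^2\Big(\frac\delta{c_g}\Big)^{2/g}n^2 .
\]
\item[(c)] Suppose that $g$ is even or that $H$ is a forest. If $\tau_H(W)\ge p^h$ for every kernel $0\le W\le1$ with $\iint W=p$, then $P^-(\delta)=0$ for large $n$. Otherwise $-\ln P^-(\delta)=\Theta(n^2)$.
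\end{enumerate}
\end{theorem}

The constant in (a) differs from the one in~\eqref{eq:ggs}. Thus~\eqref{eq:ggs} keeps its order beyond $\delta=n^{-1}$, as conjectured for triangles in~\cite{NRS}, but not its constant. Deciding between the two alternatives in (c) is Sidorenko's problem at density $p$, which we do not address.

Combining the theorem with~\eqref{eq:ggs} and monotonicity in $\delta$ proves Conjecture~1.2 of~\cite{ADG} for every graph that is not a matching.

\begin{corollary}
For $-\frac32<\beta<0$ let $f(\beta)=\lim\ln\ln(1/P^-(n^\beta))/\ln n$. If $H$ contains a triangle, then $f(\beta)=\min\{3+2\beta,\,2+2\beta/3\}$, which is continuous. If $H$ is triangle-free, then $f(\beta)=3+2\beta$ for $\beta<-1$. For $\beta>-1$ it equals $2+2\beta/g$ if $g$ is odd, and $2$ or $\infty$ otherwise. So $f$ jumps at $-1$.
\end{corollary}

The jump occurs at the deficit attained by making the degrees equal.

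\begin{theorem}\label{thm:jump}
Let $H$ be triangle-free and fix $x>0$. If $x<wq/p$ then $-\ln P^-(x/n)=O(n)$. If $x>wq/p$ then $-\ln P^-(x/n)\gg n$.
\end{theorem}

For the upper tail, let $\phi_k(x)=(1+x)^k-1-kx$ and define
\[
\Phi_H(y)=\sum_{u\in V(H)}\phi_{\deg u}(y/p),\qquad \psi_H(p)=\inf_{y\in[-p,q]\setminus\{0\}}\frac{D(y)}{\Phi_H(y)}.
\]

\begin{theorem}\label{thm:upper}
If $0<p<1$ and $n^{-1}\ll\delta\ll1$, then $-\ln P^+(\delta)\sim\psi_H(p)\,\delta n^2$.
\end{theorem}

Finally, the structure found in~\cite{NRS} for odd cycles persists for all $H$ of odd girth. Let $A$ be the adjacency matrix and $J$ the all-ones matrix.

\begin{theorem}\label{thm:structure}
In case (b) of Theorem~\ref{thm:lower}, let $p>\frac12$ and $t=p(\delta/c_g)^{1/g}$. Conditioned on $X_H\le-\delta$, with high probability there is a set $S$ of $(1+o(1))tn/(2p-1)$ vertices such that all eigenvalues of the matrix $A-pJ+(2p-1)1_S1_S^T$ are $o(tn)$.
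\end{theorem}

\subsection{Centering the matrix}

For a graph $G$ on $[n]$ put $\xi_{ij}=A_{ij}-p$ for $i\ne j$. Let $U$ be the kernel with these entries and zero diagonal, and let
\[
d(x)=\int U(x,y)\,dy,\qquad\bar d=\int d .
\]
Then $e(G)-m=n^2\bar d/2+O(1)$. Multiplying out $\prod(p+\xi_{ij})$ gives
\begin{equation}\label{eq:expand}
X_H=\sum_Fp^{-e(F)}\tau^\circ_F(U)+O(n^{-2}),\qquad\tau_F^\circ(U)=\tau_F(U)+O(n^{-1}).
\end{equation}
Here and below, $F$ ranges over the nonempty sets of edges of $H$, each regarded as a graph without isolated vertices.

The stars with at least two edges contribute $\int\Phi_H(d)$ to $\sum_Fp^{-e(F)}\tau_F(U)$. The identity
\begin{equation}\label{eq:phi}
\phi_k(x)=x^2\sum_{j=0}^{k-2}(k-1-j)(1+x)^j
\end{equation}
shows that
\begin{equation}\label{eq:stars}
\|d\|_2^2\le\int\Phi_H(d)\le C\|d\|_2^2 .
\end{equation}

We pass between the two random graph models in two ways. Since $\PP(e(G)=m)=\Omega(n^{-1})$, every event satisfies
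\begin{equation}\label{eq:cond}
\PP_m(\calE)\le Cn\,\PP(\calE,\ e(G)=m).
\end{equation}
Next, $\calG(n,m)$ and $\calG(n,m')$ can be coupled so that one contains the other, and one edge changes $X_H$ by $O(n^{-2})$. Hence
\begin{equation}\label{eq:couple}
\PP_m\big(X_H\le y+C(b+n^{-2})\big)\ge\PP(X_H\le y,\ |\bar d|\le b),
\end{equation}
and the same holds with $-X_H$ in place of $X_H$.

\section{Inequalities for signed densities}\label{sec:det}

In this section $U$ is any kernel with $-p\le U\le q$. We define $d$ and $\bar d$ as above, write $\tau_F=\tau_F(U)$, and put $\lambda=\|U\|\le1$. Note that $\|d\|_2\le\lambda$.

Integrating out a vertex of degree $j$ over a set $B$ produces the function $\chi(x_1,\dots,x_j)=\int_B\prod_iU(x_i,y)\,dy$. It satisfies
\begin{equation}\label{eq:vertex}
\int\chi^2\,dx_1\le\lambda^2\ \text{ for all }x_2,\dots,x_j,\qquad\|\chi\|_2^2\le\|U\|_4^4\ \text{ if }j\ge2 .
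\end{equation}
Indeed, as a function of $x_1$, $\chi$ is $U$ applied to a function bounded by $1$. Also $\|\chi\|_2^2$ is the integral over $B\times B$ of the $j$-th power of $\int U(x,y)U(x,y')\,dx$, a kernel bounded by $1$ whose squared $L^2$ norm is $\|U\|_4^4$.

\begin{lemma}\label{lem:leaves}
If $F$ is a forest, other than a star with at least two edges, then $|\tau_F|\le|\bar d|+\lambda\|d\|_2^2$. If $F$ has a leaf and a cycle, then $|\tau_F|\le\|d\|_2\|U\|_4^2$.
\end{lemma}

\begin{proof}
A component that is a single edge contributes the factor $\bar d$. In any other tree take a longest path, with $k\ge1$ interior vertices, and fix the variables off the path. The remaining integral is a bounded factor times $\langle d,D_1UD_2\cdots UD_kd\rangle$, where the $D_i$ are multiplication operators. The factor and the $D_i$ are bounded by $1$. So the density of the tree is at most $\lambda^{k-1}\|d\|_2^2$ in absolute value, and $k=1$ only for a star. Two such components give at most $\|d\|_2^4\le\lambda\|d\|_2^2$.

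For the second claim, integrate out the leaf and a vertex of the cycle not adjacent to it. Then apply Cauchy--Schwarz and~\eqref{eq:vertex}.
\end{proof}

The next lemma bounds a density using any one induced cycle. It gains a small factor from a single further vertex.

\begin{lemma}\label{lem:cycle}
If $F$ has an induced cycle $\Gamma$ of length $\ell$, then $|\tau_F|\le\|U\|_\ell^\ell$. If moreover some vertex $z\notin\Gamma$ has at most one neighbor on $\Gamma$, then
\[
|\tau_F|\le\lambda^{1/\ell}\big(\|U\|_\ell^\ell+\|d\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Fix the variables off $\Gamma$. Up to a factor of modulus at most $1$, the integral over $\Gamma$ is $\tr(D_1UD_2U\cdots D_\ell U)$, with multiplication operators bounded by $1$. H\"older's inequality for Schatten norms bounds this by $\|D_1U\|_\ell\|U\|_\ell^{\ell-1}$, which proves the first claim.

For the second, label $\Gamma$ so that the neighbor of $z$ on it, if there is one, is vertex $1$. Integrate out $z$ first, and absorb the resulting function $\chi$ into $D_1$. The Araki--Lieb--Thirring inequality~\cite{Araki} states that $\tr(PQP)^r\le\tr(P^rQ^rP^r)$ for positive operators $P,Q$ and $r\ge1$. With $r=\ell/2$ it gives
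\[
\|D_1U\|_\ell^\ell\le\tr\big(|D_1|^\ell|U|^\ell\big)\le\int\chi^2\rho(x_1)\,dx_1,\qquad\rho=\sum_i|\lambda_i|^\ell f_i^2,
\]
where $\lambda_i$ and $f_i$ are the eigenvalues and normalized eigenfunctions of $U$. We have $\int\rho=\|U\|_\ell^\ell$ and $\rho(x)\le\lambda^{\ell-2}\int U(x,y)^2dy\le\lambda$.

If $z$ has a neighbor off $\Gamma$, we average over that variable and use~\eqref{eq:vertex}. This bounds the average of $\|D_1U\|_\ell^\ell$ by $\lambda^2\|U\|_\ell^\ell$. Otherwise $z$ is a leaf, $\chi=d(x_1)$, and $\|D_1U\|_\ell^\ell\le\lambda\|d\|_2^2$. In both cases Jensen's inequality finishes the proof.
\end{proof}

\begin{corollary}\label{cor:girth}
Let $g\ge4$. If $F$ contains a cycle, and is neither a $g$-cycle nor complete bipartite, then $|\tau_F|\le\lambda^{1/g}(\|U\|_g^g+\|d\|_2^2)$.
\end{corollary}

\begin{proof}
A shortest cycle $\Gamma$ of $F$ is induced. If its length $\ell$ exceeds $g$, use $\|U\|_\ell^\ell\le\lambda\|U\|_g^g$. Otherwise $F$ has a vertex off $\Gamma$. When $g\ge5$, this vertex has at most one neighbor on $\Gamma$, since two would create a shorter cycle.

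It remains to treat $\Gamma=a_1b_1a_2b_2$ when every other vertex has at least two neighbors on $\Gamma$. Since $F$ is triangle-free, it is then bipartite. One side consists of the common neighbors of $b_1,b_2$, and the other of the common neighbors of $a_1,a_2$. Take nonadjacent vertices $a$ and $b$ from these two sides. Both lie off $\Gamma$, and $b$ has exactly one neighbor on the induced cycle $a_1b_1ab_2$.
\end{proof}

Complete bipartite graphs can contribute as much as $4$-cycles, with either sign, so they must be treated together.

\begin{lemma}\label{lem:biclique}
Let $g=4$. The sum of $p^{-e(F)}\tau_F$ over the complete bipartite $F$ with both sides of size at least $2$ is at least
\[
c\|U\|_4^4-C\lambda^2\big(\|U\|_4^4+\|d\|_2^2\big),\qquad\text{where }c>0 .
\]
\end{lemma}

\begin{proof}
Let $(x_u)_{u\in V(H)}$ be independent and uniform on $[0,1]$. For $S\subset V(H)$ put $Y_S=p^{-|S|}\int\prod_{u\in S}U(x_u,y)\,dy$, and let $k(S)$ be the number of common neighbors of $S$. Counting each $F$ once from each side, the sum equals
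\[
\frac12\sum_{|S|\ge2,\ k(S)\ge2}\E\,\phi_{k(S)}(Y_S).
\]
Since $p+U\ge0$,
\[
\sum_{T\subset S}Y_T=p^{-|S|}\int\prod_{u\in S}\big(p+U(x_u,y)\big)\,dy\ge0,\qquad Y_\emptyset=1 .
\]
Let $B_S$ be the event that $|Y_T|>\eps$ for some nonempty proper subset $T$ of $S$. Off $B_S$ we have $Y_S\ge-1-2^v\eps$. By~\eqref{eq:phi} we can fix $\eps>0$ so that this implies $\phi_{k(S)}(Y_S)\ge Y_S^2/2$. As $Y_S$ is bounded,
\[
\E\,\phi_{k(S)}(Y_S)\ge\tfrac12\E Y_S^2-C\,\E[Y_S^2;B_S].
\]
Integrating first over a variable in $S\setminus T$ and using~\eqref{eq:vertex},
\[
\E[Y_S^2;B_S]\le\eps^{-2}\sum_T\E[Y_S^2Y_T^2]\le C\lambda^2\sum_T\E Y_T^2\le C\lambda^2\big(\|U\|_4^4+\|d\|_2^2\big),
\]
where $T$ runs over the nonempty proper subsets of $S$. Finally, some $S$ in the sum has size $2$, and then $\E Y_S^2=p^{-4}\|U\|_4^4$.
\end{proof}

\begin{theorem}\label{thm:local}
Suppose that $g$ is even or that $H$ is a forest. There is $\eps>0$ such that every kernel with $-p\le U\le q$ and $\|U\|\le\eps$ satisfies
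\[
\tau_H(p+U)\ge p^h-C|\bar d| .
\]
\end{theorem}

\begin{proof}
Expand $p^{-h}\tau_H(p+U)-1=\sum_Fp^{-e(F)}\tau_F$. The stars with at least two edges contribute at least $\|d\|_2^2$. If $g\ge6$, the $g$-cycles contribute $c_gp^{-g}\|U\|_g^g$. If $g=4$, we use Lemma~\ref{lem:biclique} in their place. By Lemma~\ref{lem:leaves} and Corollary~\ref{cor:girth}, all other terms are $O(|\bar d|)$ plus an arbitrarily small multiple of these positive contributions, once $\eps$ is small.
\end{proof}

\section{Concentration for the centered matrix}

From now on $U$ is again the centered adjacency matrix. Let $t=t_n$ satisfy $n^{-1/2}\le t\ll1$. We write $Y=O_t(Z)$ if for every $K$ there is $C$ such that
\[
\PP(|Y|>CZ)\le e^{-Kn^2t^2}\qquad\text{for large }n .
\]
We write $Y=o_t(Z)$ if this holds for all $K$ and all $C>0$.

For a law $\QQ$ on graphs, let $\KL(\QQ)$ be its relative entropy with respect to $\PP$. We will often use the inequality
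\begin{equation}\label{eq:entropy}
\QQ(\calE)\ln\frac1{\PP(\calE)}\le\KL(\QQ)+\ln2 .
\end{equation}
It turns a change of measure into a lower bound on $\PP(\calE)$. It also shows that when $\KL(\QQ)=O(n^2t^2)$, every $O_t$ or $o_t$ estimate holds in $\QQ$-probability.

Under any law with independent edges, $\tau^\circ_F(U)$ has mean $\tau_F^\circ(\E U)$, and its variance is $O(n^{-2})$ by the Efron--Stein inequality. Hence
\begin{equation}\label{eq:indep}
\tau_F(U)=\tau_F(\E U)+O(n^{-1})\quad\text{in probability.}
\end{equation}

\subsection{The bulk and the extreme eigenvalues}

Write $R^<$ for the strictly lower triangular part of a matrix $R$. Let $\calT$ be the convex set of symmetric matrices with zero diagonal and $\|R\|,\|R^<\|\le C_0n^{-1/2}$. The usual net bound for matrices with independent, centered, bounded entries gives $\PP(U\in\calT)\to1$ for a suitable $C_0$. Write
\[
U=R+S,\qquad\Theta=\|S\|_2\le1,
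\]
where $R$ is the point of $\calT$ nearest to $U$ in $\|\cdot\|_2$. Talagrand's convex distance inequality~\cite{Tal} gives
\begin{equation}\label{eq:tal}
\PP(\Theta>s)\le2e^{-n^2s^2/8}\qquad\text{for all }s>0 .
\end{equation}
Since $\|U\|_k\le C_0n^{1/k-1/2}+\Theta$ for $k\ge2$, we get
\begin{equation}\label{eq:norms}
\|U\|=O_t(t),\qquad\|U\|_k^k=O_t(n^{1-k/2}+t^k).
\end{equation}

\begin{lemma}\label{lem:bulk}
Let $\lambda_i$ be the eigenvalues of $U$ and let $\beta=2C_0n^{-1/2}$. Then
\[
\sum_{|\lambda_i|>\beta}\lambda_i^2=O_t(t^2),\qquad\sum_{|\lambda_i|\le\beta}\lambda_i^3=O_t(tn^{-1/2}).
\]
In particular $\tr U^3=O_t(tn^{-1/2}+t^3)$.
\end{lemma}

\begin{proof}
The eigenvalues of $R$ are at most $\beta/2$ in absolute value. By the Hoffman--Wielandt inequality, the first sum is therefore at most $4\Theta^2$.

Let $f(x)=x^3$ on $[-\beta,\beta]$, continued linearly as a $C^1$ function. It is a difference of two convex $3\beta^2$-Lipschitz functions. So $\tr f(U)$ is a difference of two convex functions of $U$, each $O(n^{-1/2})$-Lipschitz for $\|\cdot\|_2$. As in~\cite{GZ}, Talagrand's inequality gives $\tr f(U)-\E\tr f(U)=O_t(tn^{-1/2})$. The mean is exponentially small in $n$, because $\E\tr U^3=0$ and $\PP(\|U\|>\beta)\le2e^{-cn}$. Finally, $|f(x)|\le3\beta x^2$ for $|x|>\beta$, so the eigenvalues outside $[-\beta,\beta]$ contribute $O_t(t^2n^{-1/2})$ to $\tr f(U)$.
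\end{proof}

\subsection{The remaining subgraphs}

When $H$ contains a triangle, the bounds of Section~\ref{sec:det} are too weak, and we use independence.

\begin{lemma}\label{lem:chaos}
If $F$ has minimum degree at least $2$ and is not a triangle, then $\tau_F^\circ(U)=O_t(tn^{-1}+t^2n^{-1/2}+t^4)$.
\end{lemma}

\begin{proof}
Let $V(F)=[k]$ and $r=n^2t^2$. By Markov's inequality it suffices to bound the $L^r$ norm. Color the vertices in $[n]$ independently and uniformly with $k$ colors. Let $Y$ be $n^{-k}$ times the sum of $\prod_{ij\in E(F)}\xi_{x_ix_j}$ over tuples in which each $x_i$ has color $i$. Then $\tau_F^\circ(U)$ is a bounded multiple of the average of $Y$ over colorings, so we may fix the coloring.

The graph $F$ has two disjoint edges, say $12$ and $34$. If $k=4$, then $F$ contains a $4$-cycle, and we arrange that $13$ and $24$ are also edges. Now $Y=\langle U_{12},TU_{34}\rangle$, where $U_{ij}$ is the block of $U$ between colors $i$ and $j$. The operator $T$ on $L^2([0,1]^2)$ has as its kernel the product over the other edges, integrated over $x_5,\dots,x_k$. It is independent of $U_{12}$ and $U_{34}$, and $\|T\|_2\le1$. The Hanson--Wright inequality~\cite{RV} bounds the $L^r$ norm of a bilinear form with matrix $M$, in independent centered bounded variables, by $C(\sqrt r\|M\|_{\rm HS}+r\|M\|_{\rm op})$. Applied conditionally on $T$, it gives
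\[
\|Y\|_{L^r}\le C\big(tn^{-1}+t^2\,\big\|\,\|T\|\,\big\|_{L^r}\big).
\]

If $k\ge5$, integrating out $x_5$ and using~\eqref{eq:vertex} gives $\|T\|\le\|T\|_2\le\|U\|_4^2$. If $k=4$, take unit vectors $a,b$ and absorb the color constraints into them. Then
\[
\langle a,Tb\rangle=\int a(x_1,x_2)b(x_3,x_4)U(x_1,x_3)U(x_2,x_4)\,\omega(x_1,x_4)\omega'(x_2,x_3)\,dx,
\]
with $|\omega|,|\omega'|\le1$. Split $U(x_1,x_3)$ as $R+S$. Fixing $x_2$ and $x_4$ shows that the $R$ term is at most $\|R\|$. Fixing $x_1$ and $x_3$ shows that the $S$ term is at most
\[
\|U\|\iint|S(x_1,x_3)|\,\|a(x_1,\cdot)\|_2\,\|b(x_3,\cdot)\|_2\,dx_1dx_3\le\|U\|\,\Theta .
\]
In all cases $\|T\|\le C(n^{-1/2}+\Theta^2)$, and $\|\Theta^2\|_{L^r}\le Ct^2$ by~\eqref{eq:tal}.
\end{proof}

We can now reduce $X_H$ to its two main parts.

\begin{proposition}\label{prop:reduce}
Let $n^{-1}\ll\delta\ll1$. The expansion
\[
X_H=\int\Phi_H(d)+c_kp^{-k}\tr U^k+O(|\bar d|)+o_t\big(\delta+\|d\|_2^2\big)
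\]
holds in each of the following cases:
\begin{enumerate}
\item[(i)] $k=3$ and $t^4\ll\delta$, for any $H$;
\item[(ii)] $k=g\ge5$ and $t^g=O(\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We estimate the terms of~\eqref{eq:expand}. The forests are handled by Lemma~\ref{lem:leaves} and $\|U\|=o_t(1)$. In case (i), \eqref{eq:norms} gives $\|U\|_4^4=o_t(\delta)$, so Lemma~\ref{lem:leaves} also handles every $F$ with a leaf and a cycle. Any remaining $F$ other than a triangle contributes $O_t(n^{-1}+t^4)$ by Lemma~\ref{lem:chaos}. In case (ii), \eqref{eq:norms} gives $\|U\|_g^g=O_t(\delta)$, and we apply Corollary~\ref{cor:girth}.
\end{proof}

\section{The lower tail of the trace}

Let $g$ be odd and $n^{-1}\ll u\ll1$. There are two regimes.
\begin{itemize}
\item In the \emph{spectral} regime, $g\ge5$ or $u\gg n^{-3/4}$. We put $t=u^{1/g}$ and $a=\kappa_g(p)$.
\item In the \emph{Gaussian} regime, $g=3$ and $u\ll n^{-3/4}$. We put $t=u\sqrt n$ and $a=1/(12p^3q^3)$.
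\end{itemize}
In both, $n^{-1/2}\ll t\ll1$ and $t^g=O(u)$. If $g=3$, then also $t^4\ll u$.

\begin{proposition}\label{prop:trace}
In both regimes,
\[
\PP(\tr U^g\le-u)\le\exp\big(-(a-o(1))n^2t^2\big).
\]
Moreover, for every $\eps>0$ there are laws $\QQ$ with $\KL(\QQ)\le(a+\eps+o(1))n^2t^2$ under which, in probability,
\[
u^{-1}\tr U^g\to-1,\qquad t^{-1}\|d\|_2\to0,\qquad\|d\|_\infty\to0 .
\]
\end{proposition}

\subsection{Upper bound in the spectral regime}\label{sec:cover}

For a convex set $\calK$ of matrices,
\begin{equation}\label{eq:convex}
\PP(U\in\calK)\le\exp\Big(-n^2\inf\{I(V):V\in\calK,\ -p\le V\le q\}\Big).
\end{equation}
To see this, let $\QQ$ be $\PP$ conditioned on $U\in\calK$. Then $\E_\QQ U\in\calK$. Since $\PP$ is a product measure, $-\ln\PP(U\in\calK)=\KL(\QQ)\ge n^2I(\E_\QQ U)$.

Fix $K>a+1$ and a small $\eps>0$. Let $M$ be the part of the spectral decomposition of $U$ with $|\lambda_i|>\eps t$. By Lemma~\ref{lem:bulk}, the following hold outside an event of probability $e^{-Kn^2t^2}$.
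\begin{itemize}
\item $\|M\|_2\le C_Kt$, and so $M$ has rank at most $C_K^2/\eps^2$.
\item The eigenvalues with $\beta<|\lambda_i|\le\eps t$ contribute at most $C_K\eps t^g$ in absolute value to $\tr U^g$.
\item The eigenvalues with $|\lambda_i|\le\beta$ contribute $o(t^g)$. For $g\ge5$ this is because $n\beta^g\ll n^{-1}$, and for $g=3$ because $tn^{-1/2}\ll t^3$.
\end{itemize}
So $\tr U^g\le-t^g$ implies $\tr M^g\le-(1-2C_K\eps)t^g$.

The set of such matrices $M$ has an $\eps t$-net for $\|\cdot\|_2$ with $e^{O(n)}$ points, because the rank is bounded~\cite[Lemma~3.1]{CP}. We take the net inside the set. Then $U$ lies in one of the convex sets
\[
\calK=\{V:\|V-M_0\|\le2\eps t\},\qquad M_0\text{ in the net.}
\]
Suppose that $V\in\calK$ and $I(V)\le Kt^2$. Then $\|V\|_2^2\le Kt^2$, so
\[
\|V-M_0\|_g^g\le(2\eps t)^{g-2}\|V-M_0\|_2^2\le C_K'\eps^{g-2}t^g .
\]
By H\"older's inequality,
\begin{equation}\label{eq:cover}
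\tr V^g\le-(1-C_K''\eps^{1/3})\,t^g .
\end{equation}
Now~\eqref{eq:kappa} shows that the infimum in~\eqref{eq:convex} is at least $\kappa_g(p)(1-C_K''\eps^{1/3})t^2$. Since $n\ll n^2t^2$, a union bound followed by $\eps\to0$ proves the upper bound.

\subsection{Lower bound in the spectral regime}

Averaging over the cells of a partition does not increase $I$, and $\tr V^g$ is continuous in $L^2$. So there is a step kernel $V$, with equal steps, for which the ratio in~\eqref{eq:kappa} is at most $a+\eps$. Put $\alpha=t(-\tr V^g)^{-1/g}$.

Let $\QQ$ have independent edges. On the first $\lceil\alpha n\rceil$ vertices their probabilities are given by a rescaled copy of $p+V$, and elsewhere they equal $p$. Then $\KL(\QQ)\sim\alpha^2n^2I(V)\le(a+\eps)n^2t^2$. By~\eqref{eq:indep}, $\tr U^g\sim-t^g$ in probability. Also $\E_\QQ\|d\|_2^2=O(\alpha^3+n^{-1})=o(t^2)$, and $\|d\|_\infty\to0$ by Hoeffding's inequality.

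\subsection{The Gaussian regime}

Reveal the pairs $e=ij$, $i<j$, in lexicographic order, and put
\[
Z_{ij}=Z_{ji}=\sum_{k<i}\xi_{ki}\xi_{kj},\qquad Z_{ii}=0 .
\]
Then $Z_e$ is determined by earlier pairs, and $n^3\tr U^3=6\sum_e\xi_eZ_e$.

\begin{lemma}\label{lem:Z}
If $n^{-1/2}\le t\ll n^{-1/4}$, then
\begin{gather*}
\sum_eZ_e^2=\frac{p^2q^2n^3}6+o_t(n^3),\qquad\sum_eZ_e^2\,1_{\{|Z_e|>2n^{0.6}\}}=o_t(n^3),\\
\sum_i\Big(\sum_jZ_{ij}\Big)^2=o_t(n^4).
\end{gather*}
\end{lemma}

\begin{proof}
Call a graph typical if $U\in\calT$ and
\[
\Big|\sum_eZ_e^2-\binom n3p^2q^2\Big|\le n^{2.6},\qquad\max_e|Z_e|\le n^{0.6},\qquad\sum_i\Big(\sum_jZ_{ij}\Big)^2\le n^{3.1}.
\]
These hold with probability tending to $1$. The first follows from Chebyshev's inequality, as $\E Z_e^4=O(n^2)$ and disjoint pairs give independent $Z_e$. The second follows from Hoeffding's inequality. The third follows from Markov's inequality, as the $Z_e$ are orthogonal.

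Let $U'$ be a typical graph nearest to $U$ in Hamming distance, and let $Z'$ be its array. Concentration of Hamming distance gives $\|U-U'\|_2^2=O_t(t)$. For $i<j$, $Z_{ij}$ is $n$ times the value of the operator product $U^<U$ on the cell $(i,j)$. We have
\[
U^<U-U'^<U'=(U-U')^<U'+R^<(U-U')+S^<(U-U').
\]
The $L^2$ norm of the right side is at most
\[
2C_0n^{-1/2}\|U-U'\|_2+\Theta(\|U\|+\|U'\|)=O_t(n^{-1/2}t^{1/2}+t^2)=o_t(n^{-1/2}).
\]
Hence $\sum_e(Z_e-Z_e')^2=o_t(n^3)$. All three claims now follow from the properties of $Z'$.
\end{proof}

Put $\theta=u/(pq)^3$, so that $\theta n^{0.6}\to0$. The random variable
\[
\exp\Big(-\theta\sum_e\xi_eZ_e-\sum_e\Lambda(-\theta Z_e)\Big)
\]
has mean $1$. We have $\Lambda(y)\le y^2/8$ for all $y$, and $\Lambda(y)\sim pqy^2/2$ as $y\to0$. So Lemma~\ref{lem:Z} gives
\[
\sum_e\Lambda(-\theta Z_e)=\frac{\theta^2(pq)^3n^3}{12}+o_t(u^2n^3).
\]
If $\tr U^3\le-u$, then $-\theta\sum_e\xi_eZ_e\ge\theta un^3/6$. Markov's inequality now gives the upper bound in Proposition~\ref{prop:trace}.

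For the lower bound, let $\tilde Z_e=Z_e$ if $|Z_e|\le2n^{0.6}$ and $\sum_{e'\le e}Z_{e'}^2\le n^3$, and let $\tilde Z_e=0$ otherwise. Define $\QQ$ by giving $\xi_e$ conditional mean $-\theta pq\tilde Z_e$ given the earlier pairs. Since $D(y)\sim y^2/(2pq)$ as $y\to0$,
\[
\KL(\QQ)\sim\frac{\theta^2pq}2\,\E_\QQ\sum_e\tilde Z_e^2 .
\]
The sum is at most $n^3$, so $\KL(\QQ)=O(n^2t^2)$, and Lemma~\ref{lem:Z} holds in $\QQ$-probability. Thus $\sum_e(Z_e-\tilde Z_e)^2=o(n^3)$ and $\sum_e\tilde Z_e^2\sim p^2q^2n^3/6$ in probability. Bounded convergence gives $\KL(\QQ)\sim an^2t^2$.

Under $\QQ$, the sum $\sum_e\xi_eZ_e$ equals $-\theta pq\sum_e\tilde Z_e^2$ plus a martingale with predictable quadratic variation at most $\sum_eZ_e^2$. The martingale is $O(n^{3/2})=o(un^3)$ in probability, so $\tr U^3\sim-u$.

Similarly, $\sum_j\xi_{ij}$ equals $-\theta pq\sum_j\tilde Z_{ij}$ plus a martingale with fewer than $n$ bounded increments. Azuma's inequality and $\theta n^{0.6}\to0$ give $\|d\|_\infty\to0$. Lemma~\ref{lem:Z} gives $\sum_i(\sum_j\tilde Z_{ij})^2=o(n^4)$, so $\|d\|_2^2=O(n^{-1})+o(\theta^2n)=o(t^2)$ in probability. This completes the proof of Proposition~\ref{prop:trace}.

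\section{Back to subgraph counts}

\subsection{Equalizing the degrees}

The laws in Proposition~\ref{prop:trace} give $\|d\|_2^2=o(t^2)$. This is not enough, since $t^2\gg u$ and the degree term could cancel the deficit. We remove that term by resampling a small fraction of the pairs.

Fix $0<\eta<1$, a law $\QQ$, and an event $\calE$ on which $\|d\|_\infty\le\eta pq/3$. Draw a graph from $\QQ$. On $\calE$ put
\[
\Delta(x,y)=(1-\eta)\big(d(x)+d(y)-\bar d\big),
\]
and off $\calE$ put $\Delta=0$. Select each pair $e$ independently with probability $\eta$, and resample each selected pair as an edge with probability $p-\Delta_e/\eta$. Let $\QQ'$ be the law of the new graph, and mark its statistics with primes.

\begin{lemma}\label{lem:resample}
We have
\[
\KL(\QQ')\le\KL(\QQ)+C\eta^{-1}n^2\,\E_\QQ[\|d\|_2^2;\calE].
\]
Conditioned on any original graph in $\calE$, and for large $n$,
\[
\E\|d'\|_2^2\le C\eta n^{-1},\qquad\E\,\bar d'^{\,2}\le C\eta n^{-2},
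\]
and, in probability,
\[
\tr U'^g=(1-\eta)^g\tr U^g+O\big(\|d\|_2^2\|U\|^{g-2}+n^{-1}\big).
\]
\end{lemma}

\begin{proof}
Resampling with $\Delta=0$ preserves $\PP$. By the chain rule and data processing, the relative entropy increases by at most $\E_\QQ\sum_e\eta D(-\Delta_e/\eta)$. This gives the first claim.

Let $\Pi$ be the projection orthogonal to the constants. Given a graph in $\calE$, the new entries are independent and have variance at most $\eta$. Their mean is $(1-\eta)U-\Delta=(1-\eta)\Pi U\Pi$, except on the diagonal cells, where the discrepancy is $O(\eta)$. Since $\Pi U\Pi$ has zero row sums, the two moment bounds follow.

Finally, expand $\tr(\Pi U)^g$ by writing $\Pi$ as the identity minus the projection onto constants. Apart from $\tr U^g$, each term is, up to sign, a product of factors $\langle1,U^k1\rangle$ whose exponents sum to $g$. Such a factor is at most $\|d\|_2^2\|U\|^{k-2}$ in absolute value if $k\ge2$, and at most $\|d\|_2\le\|U\|$ if $k=1$. So each product is at most $\|d\|_2^2\|U\|^{g-2}$. Now apply~\eqref{eq:indep}.
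\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

In cases (a) and (b), put $u_0=p^g\delta/c_g$, and let $t$ and $a$ correspond to $u_0$. The assertion is that $-\ln P^-(\delta)\sim an^2t^2$. Proposition~\ref{prop:reduce} applies with $k=g$.

For the upper bound, suppose that $e(G)=m$ and $X_H\le-\delta$. By Proposition~\ref{prop:reduce} and~\eqref{eq:stars}, for any $K$ and $\eps>0$ we have
\begin{equation}\label{eq:implies}
\tr U^g\le-(1-\eps)u_0
\end{equation}
outside an event of probability $e^{-Kn^2t^2}$. Apply Proposition~\ref{prop:trace} and~\eqref{eq:cond}, and let $\eps\to0$.

For the lower bound, take $\QQ$ from Proposition~\ref{prop:trace} with $u=(1+\eps)u_0$. Choose $\eta$ so that $(1-\eta)^g(1+\eps)>1+\eps/2$. There is an event $\calE$ with $\QQ(\calE)\to1$ on which, uniformly, $\|d\|_\infty\to0$ and $\|d\|_2=o(t)$. Lemma~\ref{lem:resample} gives a law $\QQ'$ with
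\[
\KL(\QQ')\le(a+O(\eps)+o(1))\,n^2t^2 .
\]
By~\eqref{eq:norms} and~\eqref{eq:entropy}, $\|U\|=O(t)$ in $\QQ$-probability, so $\|d\|_2^2\|U\|^{g-2}=o(t^g)=o(u)$. Therefore, in $\QQ'$-probability,
\[
\tr U'^g\sim-(1-\eta)^gu,\qquad\|d'\|_2^2=O(n^{-1}),\qquad\bar d'=O(n^{-1}).
\]
Proposition~\ref{prop:reduce} also holds in $\QQ'$-probability. Hence, with $\QQ'$-probability tending to $1$, the new graph has $X_H\le-(1+\eps/3)\delta$ and $|\bar d|\le b$, for some deterministic $b\ll\delta$. Now~\eqref{eq:entropy} and~\eqref{eq:couple} give $-\ln P^-(\delta)\le(a+O(\eps)+o(1))n^2t^2$, as required.

In case (c), \eqref{eq:expand} gives $X_H=p^{-h}\tau_H(p+U)-1+O(n^{-1})$. By Theorem~\ref{thm:local}, a graph with $m$ edges and $\|U\|\le\eps$ has $X_H\ge-C/n$. So~\eqref{eq:tal} and~\eqref{eq:cond} give $P^-(\delta)\le e^{-cn^2}$.

Suppose that $\tau_H(W)\ge p^h$ for all $W$ of density $p$. The kernel $p+U$ has density $p+O(n^{-2})$, and mixing it with the constant $0$ or $1$ corrects this at a cost of $O(n^{-2})$ in $\tau_H$. Thus $X_H\ge-C/n$ for every graph with $m$ edges. If instead some $W$ violates the inequality, sample a graph from $W$ and adjust $o(n^2)$ edges. This gives a graph with $m$ edges and $X_H\le-c$, and that one graph has probability at least $2^{-n^2}$.\qed

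\subsection{Proof of Theorem~\ref{thm:jump}}

Take $t=n^{-1/2}$. We need the terms of~\eqref{eq:expand} to precision $o(n^{-1})$. If $F$ has no leaf, then $\tau_F^\circ=O_t(n^{-3/2})$ by Lemma~\ref{lem:chaos}.

Suppose that $F$ has a leaf. Up to $O(n^{-2})$, the non-injective maps contribute $n^{-1}\sum\tau_{F'}$ to $\tau_F$. The sum is over the multigraphs $F'$ obtained by identifying two nonadjacent vertices. If $F'$ has an edge of multiplicity one, then $|\tau_{F'}|\le\|U\|$. Otherwise $F=K_{2,j}$, and since $F$ has a leaf it is the two-edge path $P$. In that case $\tau_{F'}=\|U\|_2^2=pq+O(|\bar d|+n^{-1})$. Hence
\[
\tau_F^\circ=\tau_F-\frac{pq}n1_{\{F=P\}}+O_t(n^{-3/2}).
\]
By~\eqref{eq:norms}, both $\|d\|_2^2$ and $\|U\|_4^4$ are $O_t(n^{-1})$. Applying Corollary~\ref{cor:girth} and the first part of Lemma~\ref{lem:leaves}, we obtain
\[
X_H=\int\Phi_H(d)-\frac{wq}{pn}+O(|\bar d|)+o_t(n^{-1}).
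\]
Since $\Phi_H\ge0$, this and~\eqref{eq:cond} prove the claim for $x>wq/p$.

For $x<wq/p$, apply Lemma~\ref{lem:resample} with $\QQ=\PP$ and $\calE=\{\|d\|_\infty\le\eta pq/3\}$. Then $\KL(\QQ')=O(n/\eta)$. With $\QQ'$-probability at least $\frac12$, the new graph satisfies
\[
|\bar d|\le\frac{C\sqrt\eta}n,\qquad X_H\le-\frac{wq}{pn}+\frac{C\sqrt\eta}n .
\]
For small $\eta$, \eqref{eq:entropy} and~\eqref{eq:couple} finish the proof.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Take $t=\sqrt\delta$ and write $\psi=\psi_H(p)$. Fix $K>\psi$ and a small $\eps>0$. Lemma~\ref{lem:bulk} gives $\tr U^3=o_t(\delta)$. By Proposition~\ref{prop:reduce}(i), outside an event of probability $e^{-K\delta n^2}$, the conditions $e(G)=m$ and $X_H\ge\delta$ imply
\[
\int\Phi_H(d)\ge(1-\eps)\delta,\qquad\|d\|_2\le C_Kt,\qquad\bar d=O(n^{-2}).
\]
For any fixed $\eps'>0$, the set of such degree functions contains an $\eps't$-net with $e^{O(n)}$ points.

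For a net point $d_0$ put $\theta(x)=D'((1-\eps)d_0(x))$. With constants depending on $\eps$, we have $|\theta|\le C|d_0|$ and $\theta=(1-\eps)d_0/(pq)+O(d_0^2)$. So $\|\theta\|_2=O(t)$ and $\int\theta=O(t^2)$. Choose $\eps'$ so that $\|d-d_0\|_2\le\eps't$ implies $\langle\theta,d\rangle\ge\langle\theta,d_0\rangle-\eps\delta$.

Now $n^2\langle\theta,d\rangle=\sum_{i<j}(\theta_i+\theta_j)\xi_{ij}$. Since $\Lambda'''$ is bounded,
\[
\Lambda(y+z)=\Lambda(y)+\Lambda(z)+pq\,yz+O\big(|yz|(|y|+|z|)\big).
\]
It follows that
\[
n^{-2}\ln\E e^{n^2\langle\theta,d\rangle}\le\frac12\iint\Lambda(\theta(x)+\theta(y))=\int\Lambda(\theta)+O(t^3).
\]
As $\theta$ and $d_0$ have the same sign,
\[
\theta d_0-\Lambda(\theta)\ge D((1-\eps)d_0)\ge\psi\,\Phi_H((1-\eps)d_0)\ge\psi\,\Phi_H(d_0)-C\eps d_0^2 ,
\]
where this $C$ does not depend on $\eps$. By Markov's inequality, each net point accounts for probability at most $\exp(-(\psi-C_K'\eps-o(1))\delta n^2)$. Since $n\ll\delta n^2$, a union bound and~\eqref{eq:cond} give the upper bound.

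For the lower bound, fix $y\in[-p,q]\setminus\{0\}$ and a set of $\alpha n$ vertices, where $\alpha\sim(1+\eps)\delta/\Phi_H(y)$. Let $\QQ$ have independent edges. Pairs with exactly one end in the set have probability $p+y$. All other pairs have probability $p'=p-2\alpha y+O(\alpha^2)$, chosen so that the expected number of edges is $m$. Then $\KL(\QQ)\sim\alpha n^2D(y)$ and
\begin{align*}
\E_\QQ X_H&=\alpha\sum_u\big((1+y/p)^{\deg u}-1\big)-\frac{2h\alpha y}p+O(\alpha^2+n^{-1})\\
&=\alpha\Phi_H(y)+o(\delta).
\end{align*}
Both $X_H$ and $\bar d$ have standard deviation $O(n^{-1})$. So~\eqref{eq:entropy} and~\eqref{eq:couple} give $-\ln P^+(\delta)\le(1+\eps+o(1))\delta n^2D(y)/\Phi_H(y)$. Optimize over $y$ and let $\eps\to0$.\qed

\section{The conditional structure}

We prove Theorem~\ref{thm:structure}. Put $s=2p-1$ and $\kappa=\kappa_g(p)$. We use two facts from~\cite{NRS}. The first is that $D(y)/y^2\ge2\kappa+c(y+s)^2$, which implies
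\begin{equation}\label{eq:stab}
D(y)\ge2\kappa y^2+c'\min\{y^2,(y+s)^2\}.
\end{equation}
The second is a rounding lemma. If a vector $f$ satisfies
\[
\sum_{i,j}\min\{f_i^2f_j^2,(f_if_j-1)^2\}\le\eps|f|^4,
\]
then $f$ or $-f$ is within $C\eps^{1/4}|f|$ of a vector of zeros and ones.

By Theorem~\ref{thm:lower}, the conditioning event has probability $\exp(-(\kappa+o(1))n^2t^2)$. By~\eqref{eq:implies}, with high conditional probability $U$ lies in one of the convex sets of Section~\ref{sec:cover}, taken with $u=(1-\eps)t^g$. By~\eqref{eq:convex}, the sets on which $I>(\kappa+\eps)t^2$ have negligible total probability. Let $\eps\to0$ slowly and use~\eqref{eq:cover}. With high conditional probability there is then a matrix $V$ with
\[
\|U-V\|=o(t),\qquad I(V)\le(\kappa+o(1))t^2,\qquad\tr V^g\le-(1-o(1))t^g .
\]

The last inequality forces $\|V\|_2\ge(1-o(1))t$. So~\eqref{eq:stab} gives
\[
\|V\|_2\sim t,\qquad\iint\min\{V^2,(V+s)^2\}=o(t^2).
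\]
Since $-\tr V^g\le|\lambda_{\min}(V)|^{g-2}\|V\|_2^2$, the least eigenvalue of $V$ is $-(1+o(1))t$. Hence $\|V+sf\otimes f\|_2=o(t)$ for a step function $f$ with $\|f\|_2^2=t/s$. This $f$ satisfies the hypothesis of the rounding lemma with $\eps=o(1)$. After a change of sign, $\|f-1_S\|_2=o(\|f\|_2)$ for some set $S$ of vertices. Therefore $|S|\sim tn/s$ and $\|U+s1_S\otimes1_S\|=o(t)$, which is the assertion.\qed

\end{document}
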